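\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{set}[thm]{Setup}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ol}{\mathcal{O}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}

\title{\textbf{A short proof of Xie's theorem on threefolds with nef and bad anticanonical divisor}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a smooth complex projective rationally connected threefold $X$ whose anticanonical divisor is nef but not semi-ample. Suppose that $|{-}K_X|$ has a fixed divisor and that its mobile part defines a fibration with non-rational general fibre. Xie classified these threefolds: they are certain $\pr^1$-bundles over rational elliptic surfaces. We give a short proof of this theorem, based on one logarithmic two-form and one extremal contraction.
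\end{abstract}

\section{Introduction}
By the decomposition theorem of Cao and H\"oring \cite{CH19}, the study of projective manifolds with nef anticanonical divisor rests on two basic classes: manifolds with trivial canonical bundle and rationally connected manifolds. The second class contains the Fano manifolds. It also contains manifolds on which no multiple of the anticanonical divisor is base-point-free, so that there is no plurianticanonical morphism to work with.

In dimension three these manifolds were investigated by Bauer and Peternell \cite{BP04} and by Xie \cite{Xie20,Xie23}. The purpose of this paper is to give a simpler proof of the main theorem of \cite{Xie23}.

\subsection{Previous work}
Let $X$ be a smooth projective threefold which is rationally connected, and suppose that $-K_X$ is nef but not semi-ample. Bauer and Peternell showed that $h^0(X,-K_X)\geq 3$ and that $-K_X$ has Iitaka dimension one. If $|{-}K_X|$ has no fixed divisor, the possible $X$ are listed in \cite[Theorem 1.1]{Xie20}. Otherwise, finitely many flops lead to the following situation; see \cite[Theorem 1.2]{Xie20} and \cite[Theorem 1.2]{Xie23}.

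\begin{set}\label{setup}
The threefold $X$ is smooth, projective and rationally connected, and $-K_X$ is nef but not semi-ample. There is a fibration $f\colon X\to\pr^1$, with general fibre $F$, such that
\[
|{-}K_X|=A+|kF|,\qquad k\geq 2,
\]
where $A\neq 0$ is the fixed divisor. The divisor $-K_F$ is effective and nef, but not semi-ample.
\end{set}

This is \cite[Setup 1.3]{Xie23}, without the equalities $A^3=A^2\cdot F=0$, which we do not need.

For non-rational $F$, Xie determines $X$ by separating two cases, according to whether the anticanonical divisor of $F$ is a double curve or a pair of disjoint curves. The longest part of the argument shows that $A$ has no vertical component. It uses the existence and termination of flops, Wilson's description of crepant contractions, the local triviality of fibrations with nef relative anticanonical divisor, and both main theorems of \cite{Xie20}. The case of two disjoint curves is then eliminated by running the Minimal Model Program.

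\subsection{Main result and organisation of the paper}
We prove both directions of Xie's classification.

\begin{thm}[{\cite[Theorem 1.4]{Xie23}}]\label{main}
Consider pairs $(Y,\V)$ of the following kind. The surface $Y$ is a blow-up of $\pr^2$ in nine points with $-K_Y$ base-point-free, hence nef, and $\V$ is a non-split extension
\begin{equation}\label{eq:V}
0\to\ol_Y\to\V\to\ol_Y(K_Y)\to 0.
\end{equation}
Write $\pi\colon Y\to\pr^1$ for the elliptic fibration given by $|{-}K_Y|$, $R$ for its general fibre, and $\varphi\colon\pr(\V)\to Y$ for the projection.

\smallskip
{\rm(A)} If the fibre $F$ in Setup \ref{setup} is non-rational, then $X\simeq\pr(\V)$ and $f=\pi\circ\varphi$ for such a pair $(Y,\V)$. In particular, $X$ has all the properties listed in {\rm(B)}.

\smallskip
{\rm(B)} For any such pair, put $X=\pr(\V)$ and $D=\pr\big(\ol_Y(K_Y)\big)\simeq Y$, and let $F=\varphi^{-1}(R)$ be a general fibre of $\pi\circ\varphi$. Then $-K_X$ is nef but not semi-ample, and
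\[
|{-}K_X|=2D+|2F|.
\]
Moreover $F=\pr(\E)$ for a non-split extension $0\to\ol_R\to\E\to\ol_R\to 0$.
\end{thm}

The new point is the way in which rational connectedness is used. The fibre $F$ carries a non-zero holomorphic one-form. As $H^1(X,\ol_X)=0$, this form is the residue of a two-form on $X$ with a logarithmic pole along $F$. Restricting the two-form to a suitable component $D$ of $A$ shows that $K_D+F|_D$ is effective. On the other hand, adjunction and the nefness of $-K_X$ show that this divisor has degree at most zero. The resulting equality yields
\[
-K_X\sim 2(D+F)\qquad\text{and}\qquad K_X|_D\sim 0,
\]
with no case distinction and no modification of $X$. These two relations force any $K_X$-negative extremal contraction to be the required $\pr^1$-bundle.

Apart from textbook Hodge theory and surface theory, the proof needs only Mori's description of extremal contractions of smooth threefolds. No result of \cite{BP04,Xie20,Xie23} is assumed, but some ideas come from these papers. Adjunction on a horizontal component of $A$ is used in \cite[Section 7]{BP04} and \cite[Section 3.1]{Xie23}. Divisibility of $K_X$ serves to restrict extremal contractions in \cite[Section 3]{Xie20} and, once the classification is known, in \cite[Remark 4.5]{Xie23}. For part (B) we follow Xie's outline, with a shorter argument for the non-splitting of $\E$.

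\medskip
\noindent
{\bf Plan.} Section \ref{sec:prelim} recalls some classical facts and constructs the logarithmic form. In Subsection \ref{subsec:fixed} we determine the fixed divisor. In Subsection \ref{subsec:contraction} we contract an extremal ray and finish the proof of Theorem \ref{main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and terminology}
All varieties are complex. A fibration is a surjective morphism with connected fibres. We write $\sim$ for linear equivalence, and $\pr(\V)$ for the bundle of rank-one quotients of $\V$. The centres of a blow-up of $\pr^2$ may be infinitely near, as the base points of a cubic pencil may be.

\subsection{Results on surfaces}
The next two lemmas are well known; for a more precise form of the first, see \cite[Proposition 1.6]{BP04}.

\begin{lem}\label{lem:F}
Let $F$ be a smooth projective non-rational surface such that $-K_F$ is nef and linearly equivalent to a non-zero effective divisor. Then $F$ is a $\pr^1$-bundle over an elliptic curve.
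\end{lem}
\begin{proof}
All plurigenera of $F$ vanish. By Enriques' theorem, $F$ is obtained by $n\geq 0$ blow-ups from a $\pr^1$-bundle over a curve of genus $g\geq 1$. The inequality $0\leq K_F^2=8(1-g)-n$ gives $g=1$ and $n=0$.
\end{proof}

\begin{lem}\label{lem:Y}
Let $Y$ be a smooth projective rational surface with $-K_Y$ base-point-free and $K_Y^2=0$. Then $Y$ is a blow-up of $\pr^2$ in nine points, and $\ol_Y(-K_Y)\simeq\pi^*\ol_{\pr^1}(1)$ for an elliptic fibration $\pi\colon Y\to\pr^1$.
\end{lem}
\begin{proof}
The surface $Y$ is obtained from a Hirzebruch surface $\mathbb{F}_n$ by eight blow-ups. By adjunction, smooth rational curves on $Y$ have self-intersection at least $-2$. So $n\leq 2$, and if $n=2$, the first centre is not on the negative section. For $n\in\{0,2\}$, the elementary transformation at the first centre replaces $\mathbb{F}_n$ by $\mathbb{F}_1$. This proves the first assertion.

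By Stein factorisation, $\ol_Y(-K_Y)\simeq\pi^*\ol_{\pr^1}(a)$ for a fibration $\pi$. Intersecting with a $(-1)$-curve gives $a=1$, and the general fibre has genus one by adjunction.
\end{proof}

\subsection{Results on threefolds}
We use the following part of Mori's classification.

\begin{thm}[{\cite[Theorems 3.1, 3.3 and 3.5]{Mor82}}]\label{thm:mori}
Let $X$ be a smooth projective threefold with $K_X$ not nef. Then $X$ has a $K_X$-negative extremal contraction $\varphi\colon X\to Y$, and $-K_X$ is $\varphi$-ample. If $\varphi$ maps no surface to a point, then $Y$ is smooth and one of the following holds:
\begin{enumerate}[label=\normalfont(\roman*)]
\item $\varphi$ is the blow-up of a smooth curve in $Y$;
\item $Y$ is a surface and $\varphi$ is a conic bundle, that is, $\varphi$ is flat and $-K_X$ embeds each fibre as a plane conic.
\end{enumerate}
\end{thm}

The next lemma is the key to the proof. The divisor $D$ in it may have arbitrary singularities.

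\begin{lem}\label{lem:key}
Let $X$ be a smooth projective threefold with $H^1(X,\ol_X)=0$, let $F\subset X$ be a smooth surface with trivial normal bundle, and let $D\neq F$ be a prime divisor. Let $C$ be a component of $D\cap F$ at whose general point $D$ is smooth and transverse to $F$. If some $\alpha\in H^0(F,\Omega^1_F)$ restricts to a non-zero form on the smooth locus of $C$, then
\[
H^0\big(D,\ol_D(K_X+D+F)\big)\neq 0.
\]
\end{lem}
\begin{proof}
{\em Step 1.} We show that $\alpha$ is the residue of a global logarithmic two-form.

Let $\iota\colon F\hookrightarrow X$ be the inclusion, and consider the residue sequence
\[
0\to\Omega^2_X\to\Omega^2_X(\log F)\to\iota_*\Omega^1_F\to 0.
\]
Up to a non-zero constant, the obstruction to lifting $\alpha$ is its Gysin image
\[
\beta\coloneqq\iota_*\alpha\in H^1(X,\Omega^2_X)=H^{2,1}(X).
\]
(To recall why, take local lifts $\omega_j$ of $\alpha$ and a partition of unity $\rho_j$. The smooth form $\theta=\sum\bar\partial\rho_j\wedge\omega_j$ represents the obstruction, and Cauchy's formula gives the equality of currents $\bar\partial\big(\sum\rho_j\omega_j\big)=\theta\pm 2\pi i\,\iota_*\alpha$.)

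Since $b_5(X)=b_1(X)=0$, the class $\beta$ is primitive for any K\"ahler class. By the projection and self-intersection formulas,
\[
\int_X\beta\wedge\bar\beta=\int_F\alpha\wedge\iota^*\iota_*\bar\alpha=\int_F\alpha\wedge\bar\alpha\wedge c_1(N_{F/X})=0.
\]
By the Hodge--Riemann relations \cite[Section 6.3]{Voi02}, the Hermitian form $i\int_X\beta\wedge\bar\beta$ is definite on primitive classes of type $(2,1)$. Hence $\beta=0$, and there is a form $\omega\in H^0\big(X,\Omega^2_X(\log F)\big)$ with residue $\alpha$.

\medskip
{\em Step 2.} We restrict $\omega$ to $D$.

If $s$ is a local equation of $D$, then $\frac{ds}{s}\wedge\omega$ is a local section of $\ol_X(K_X+D+F)$. Multiplying $s$ by a unit $u$ changes this section by $\frac{du}{u}\wedge\omega$, which lies in the subsheaf $\ol_X(K_X+F)$. The restrictions to $D$ therefore glue to a global section $\sigma$ of $\ol_D(K_X+D+F)$.

Near a general point of $C$, choose coordinates $(s,t,z)$ with $D=\{s=0\}$ and $F=\{t=0\}$. There are holomorphic functions $a,b,c$ such that
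\[
\omega=\frac{dt}{t}\wedge(a\,dz+b\,ds)+c\,ds\wedge dz,
\qquad
\frac{ds}{s}\wedge\omega=a\,\frac{ds\wedge dt\wedge dz}{st}.
\]
As $a(0,0,z)\,dz=\alpha|_C\neq 0$, we conclude that $\sigma\neq 0$.
\end{proof}

\begin{rem}
Step 1 is standard Hodge theory. It is an analogue of the classical construction of logarithmic one-forms with prescribed residues, for which see \cite[Proposition 5.5]{Per22}. When $F$ is a fibre of a fibration, the vanishing of $\beta$ can also be deduced from Deligne's global invariant cycle theorem \cite[Th\'eor\`eme 4.1.1]{Del71}.
\end{rem}

\section{Classification result}\label{sec:classification}
In the two propositions of this section, $X$ is as in Setup \ref{setup} and $F$ is non-rational. Rational connectedness gives $H^1(X,\ol_X)=0$. Since $-K_F$ is not semi-ample, it is non-trivial, so Lemma \ref{lem:F} provides a $\pr^1$-bundle $p\colon F\to B$ over an elliptic curve. We denote a fibre of $p$ by $\ell$. Then
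\begin{equation}\label{eq:ruling}
A\cdot\ell=-K_X\cdot\ell=-K_F\cdot\ell=2.
\end{equation}

\subsection{Structure of the fixed part}\label{subsec:fixed}

\begin{prop}\label{prop:fixed}
We have $k=2$ and $A=2D$ for a prime divisor $D$. Moreover,
\[
K_X|_D\sim 0\qquad\text{and}\qquad D|_D\sim -F|_D.
\]
\end{prop}
\begin{proof}
{\em Step 1.} We choose $D$ and apply Lemma \ref{lem:key}.

The general fibre $F$ is not a component of $A$, and $\ell$ is nef on $F$. Thus every component of $A$ has non-negative degree on $\ell$. By \eqref{eq:ruling} we can write
\[
A=mD+A',\qquad m\in\{1,2\},
\]
where $D$ is a prime divisor with $D\cdot\ell>0$, and $A'$ is effective and does not contain $D$.

Some component $C$ of $D\cap F$ dominates $B$. Since $F$ is general, it contains only finitely many singular points of $D$, and by generic smoothness it is transverse to the smooth locus of $D$. Let $\alpha$ be the pull-back to $F$ of a non-zero holomorphic one-form on $B$. Then $\alpha|_C\neq 0$, so Lemma \ref{lem:key} gives an effective Cartier divisor $Z$, possibly zero, on the integral surface $D$ with
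\[
Z\sim(K_X+D+F)|_D.
\]

{\em Step 2.} We compare degrees on $D$.

The relation $K_X+mD+A'+kF\sim 0$ can be rewritten as
\begin{equation}\label{eq:identity}
m(K_X+D+F)+(m-1)(-K_X)+A'+(k-m)F\sim 0.
\end{equation}
Let $H$ be a very ample divisor on $X$. Intersecting \eqref{eq:identity} with $D\cdot H$ gives
\[
m\,Z\cdot H+(m-1)(-K_X)\cdot D\cdot H+A'\cdot D\cdot H+(k-m)\,F\cdot D\cdot H=0.
\]
All four terms are non-negative: $Z$ and $A'|_D$ are effective, $-K_X$ and $F$ are nef, and $1\leq m\leq 2\leq k$. So all four vanish. As $F\cdot D\cdot H>0$, we obtain
\[
Z=0,\qquad A'\cap D=\emptyset,\qquad k=m=2.
\]
Restricting \eqref{eq:identity} to $D$ now gives $K_X|_D\sim 0$. Hence $(D+F)|_D\sim Z=0$.

\medskip
{\em Step 3.} We show that $A'=0$.

Every fibre $\ell$ of $p$ meets $D$, so it is not contained in $A'$. Since $A'\cdot\ell=2-2D\cdot\ell\leq 0$, it is disjoint from $A'$. Thus $A'$ is disjoint from $F$ as well as from $D$. It follows that
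\[
(D+F)\cdot A'\cdot H=0,\qquad A'^2\cdot H=-K_X\cdot A'\cdot H\geq 0.
\]
By Step 2, we also have $(D+F)^2\cdot H=F\cdot D\cdot H>0$. The Hodge index theorem on a general surface $S\in|H|$ shows that $A'|_S$ is numerically trivial. So $A'\cdot H^2=0$, and $A'=0$.
\end{proof}

\subsection{Contracting an extremal ray}\label{subsec:contraction}
By \eqref{eq:ruling}, the divisor $K_X$ is not nef. Let $\varphi\colon X\to Y$ be any $K_X$-negative extremal contraction.

\begin{prop}\label{prop:bundle}
The variety $Y$ is a smooth rational surface, and $f=\pi\circ\varphi$ for a fibration $\pi\colon Y\to\pr^1$ with $\ol_Y(-K_Y)\simeq\pi^*\ol_{\pr^1}(1)$. Moreover, $X\simeq\pr(\V)$ over $Y$ for a non-split extension \eqref{eq:V}, and $D=\pr\big(\ol_Y(K_Y)\big)$.
\end{prop}
\begin{proof}
{\em Step 1.} We show that $\varphi$ is a $\pr^1$-bundle.

Since $K_X|_D\sim 0$, no curve in $D$ is contracted, so $\varphi|_D$ is finite. Suppose that $\varphi$ maps a surface $E$ to a point. Then $D\cap E$ contains no curve, and is therefore empty, as $D$ is Cartier. Hence $2F|_E\sim -K_X|_E$ is ample, which contradicts $F^2\cdot E=0$.

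So one of the two cases of Theorem \ref{thm:mori} occurs. As $-K_X\sim 2(D+F)$, no curve has anticanonical degree one. This excludes case (i), and it excludes singular conics in case (ii). Thus $Y$ is a smooth surface, and $\varphi$ is smooth with all fibres isomorphic to $\pr^1$.

\medskip
{\em Step 2.} We identify $Y$ with $D$.

A fibre $\gamma$ of $\varphi$ satisfies $(D+F)\cdot\gamma=1$. The finite morphism $\varphi|_D\colon D\to Y$ has degree $D\cdot\gamma\geq 1$, and $F$ is nef. Hence $D\cdot\gamma=1$ and $F\cdot\gamma=0$.

By the first equality, $\varphi|_D$ is finite and birational onto a smooth surface, so it is an isomorphism. By the second, $f$ is constant on the fibres of $\varphi$. Thus $f=\pi\circ\varphi$ with $\pi\coloneqq f\circ(\varphi|_D)^{-1}$, and $\pi$ has connected fibres because $f$ does. Adjunction and Proposition \ref{prop:fixed} give
\begin{equation}\label{eq:normal}
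K_D\sim D|_D\sim -F|_D.
\end{equation}
So $\ol_Y(-K_Y)\simeq\pi^*\ol_{\pr^1}(1)$. In particular $h^0(Y,2K_Y)=0$. As $h^1(Y,\ol_Y)=h^1(X,\ol_X)=0$, the surface $Y$ is rational by Castelnuovo's criterion.

\medskip
{\em Step 3.} We determine the vector bundle.

Since $D\cdot\gamma=1$, the sheaf $\V\coloneqq\varphi_*\ol_X(D)$ is locally free of rank two and $X\simeq\pr(\V)$. Push forward the sequence
\[
0\to\ol_X\to\ol_X(D)\to\ol_D(D)\to 0.
\]
By \eqref{eq:normal} and $R^1\varphi_*\ol_X=0$, we obtain an extension \eqref{eq:V} whose quotient defines the section $D$. If it were split, then $\V$ would be trivial on a general fibre $R$ of $\pi$, which is an elliptic curve. Then $F\simeq R\times\pr^1$ and $-K_F$ would be semi-ample, contrary to Setup \ref{setup}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion of (A) follows from Proposition \ref{prop:bundle} and Lemma \ref{lem:Y}. It remains to prove (B). Let $(Y,\V)$ be as in the theorem. By Lemma \ref{lem:Y}, we have $-K_Y\sim R$.

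\medskip
{\em Step 1.} We describe $F$.

We have $F=\pr(\E)$, where $\E\coloneqq\V|_R$ is an extension of $\ol_R$ by $\ol_R$. Its class is the image of the class of \eqref{eq:V} under the second map in the exact sequence
\[
0=H^1(Y,\ol_Y)\to H^1\big(Y,\ol_Y(R)\big)\to H^1\big(R,\ol_R(R)\big).
\]
This map is injective, so the extension $\E$ does not split.

\medskip
{\em Step 2.} We check nefness.

The section $D$ is a tautological divisor on $\pr(\V)$, with $\ol_D(D)\simeq\ol_Y(K_Y)$. Hence
\[
-K_X\sim 2D-\varphi^*(K_Y+\det\V)\sim 2D+2F,\qquad K_X|_D\sim 0.
\]
A curve in $D$ has anticanonical degree zero. Any other curve has non-negative intersection with both $D$ and $F$. So $-K_X$ is nef.

\medskip
{\em Step 3.} Let $C\coloneqq D\cap F$. We show that $|nC|=\{nC\}$ on $F$ for every $n\geq 1$.

This is a classical property of Serre's example (see \cite[Chapter VI, \S3]{Har70}), and we include a proof. If it fails, then after removing a multiple of $C$ we find an effective divisor $G\sim dC$, with $d\geq 1$, which does not contain $C$. As $C^2=0$, the divisor $G$ lies in $F\setminus C$. The latter is an $\mathbb{A}^1$-bundle over $R$ with affine transition functions.

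Locally over $R$, the divisor $G$ has a monic equation $w^d+a_1w^{d-1}+\dots+a_d=0$ in the fibre coordinate $w$, because it avoids the section at infinity $C$. The barycentre $-a_1/d$ of the roots is compatible with affine changes of coordinate. It therefore defines a section of $F\to R$ disjoint from $C$. Such a section splits $\E$, contradicting Step 1.

\medskip
{\em Step 4.} We compute the plurianticanonical systems.

Let $n\geq 1$, and write a member of $|{-}nK_X|$ as $jD+M$, where $M$ is effective and does not contain $D$. For general $F$, the curve $C$ is not contained in $M$. Step 3 gives $jC+M|_F=2nC$, so $j=2n$. Therefore
\[
|{-}nK_X|=2nD+|2nF|\qquad\text{for all }n\geq 1.
\]
Thus $-K_X$ is not semi-ample, and the case $n=1$ is the required formula.
\end{proof}

\begin{rem}
Except for the non-splitting of $\V$, Propositions \ref{prop:fixed} and \ref{prop:bundle} use only the following properties of the smooth projective threefold $X$ and the fibration $f$: the group $H^1(X,\ol_X)$ vanishes, $F$ is a $\pr^1$-bundle over an elliptic curve, and $-K_X\sim A+kF$ is nef, with $A$ effective and $k\geq 2$. The product $\pr(\E)\times\pr^1$ shows that the first condition cannot be dropped.
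\end{rem}

\end{document}
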